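\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbf B}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\q}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\Om}{\mathcal O^m_n}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\oE}{\overline{\mathcal E}}
\newcommand{\oF}{\overline{\mathcal F}}
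\newcommand{\oK}{\overline{\mathcal K}}
\newcommand{\oP}{\overline P}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\teone}{\tilde e_{\overline 1}}
\newcommand{\tfone}{\tilde f_{\overline 1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Id}{\operatorname{Id}}

\title{A categorification of $\mathfrak q(m)$-crystals in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Crystal bases, odd Kashiwara operators, queer Lie superalgebras, category $\mathcal O$, translation functors}
\subjclass[2020]{17B10, 17B37}

\begin{document}

\begin{abstract}
For every $m\ge2$, we categorify the $\q(m)$-crystal $\B^{\otimes n}$ on a sum of blocks of the category $\cO$ of $\gl_n$. The odd Kashiwara operators are lifted to right exact functors built from ordinary translation functors, and the relations among Kashiwara operators in the definition of a queer crystal are lifted to adjunctions and isomorphisms. For $m=2$ we recover the functors of Grantcharov, Jung, Kang and Kim. We also prove that the exactness of their raising functor cannot be retained in higher rank.
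\end{abstract}

\maketitle

\section*{Introduction}

A {\it crystal}, in the sense of Kashiwara \cite{Kas}, is a colored graph that records the action of a quantum group at $q=0$. The same graphs arise from categories. By the work of Chuang and Rouquier \cite{CR}, the functors of a categorical $\mathfrak{sl}_2$-action send a simple object to zero or to an object with simple head, and taking heads turns the set of simple objects into a crystal. The basic example goes back to Bernstein, Frenkel and Khovanov \cite{BFK}. Translation functors act on a sum $\Om$ of blocks of the category $\cO$ of $\gl_n$, and the resulting $\gl_m$-crystal is the $n$-th tensor power of the crystal $\B$ of the vector representation \cite{BK}. Losev \cite{Lo1} and Losev and Webster \cite{LW} extended this to highest weight categorifications and to tensor product categorifications.

The set $\B^{\otimes n}$ has more structure. Grantcharov, Jung, Kang, Kashiwara and Kim \cite{GJKKK1,GJKKK2} showed that it is also a crystal for the {\it queer Lie superalgebra} $\q(m)$, with two additional {\it odd Kashiwara operators} $\teone$ and $\tfone$. The combinatorics of these crystals has since been studied in all ranks; see, for instance, \cite{AO,GHPS,MT}.

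On the categorical side, Grantcharov, Jung, Kang and Kim \cite[Theorem 4.7]{GJKK} lifted $\teone$ and $\tfone$ to functors when $m=2$, by tensoring with the infinite-dimensional module $L(e_n)$ and with its dual. We know of no earlier result of this kind for $m\ge3$. Rank two is special because the odd operators then act on the last letter of a word, which is the coordinate that $L(e_n)$ singles out. For $m\ge3$ they act on the last letter {\it belonging to $\{1,2\}$}, and the position of this letter varies within a block.

Our main result, Theorem \ref{main}, treats all $m\ge2$. We construct right exact endofunctors $\oE$ and $\oF$ of $\Om$ which, together with the translation functors $\cE_i$ and $\cF_i$, make $\Irr(\Om)$ a $\q(m)$-crystal isomorphic to $\B^{\otimes n}$. The action on simple objects alone is a weak constraint on a functor, so we prove more. The functors $\oE$ and $\oF$ are exact on modules with a Verma flag, and they act on Verma modules by $\teone$ and $\tfone$. Each is left adjoint to the dual of the other. They square to zero and commute with $\cE_i$ and $\cF_i$ for $i\ge3$. For $m=2$ they are isomorphic to the functors of \cite{GJKK}. We also lift the brackets of the even generators $e_1,f_1$ with the odd part of $\q(2)\subset\q(m)$ to exact sequences of functors.

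No infinite-dimensional module is needed for the construction. We filter $\Om$ by the position and the value of the last letter in $\{1,2\}$, and $\tfone$ appears as the leading term of the {\it even} functor $\cF_1$ for this filtration. This leading term is an equivalence between adjacent layers. The argument for that is the {\it categorical splitting} of Losev \cite[Section 5]{Lo2} (see also \cite[Proposition 4.3]{LW}), which we carry out for our layers.

Sections 1 and 2 recall the category $\Om$ and its $\gl_m$-crystal. Section 3 concerns $\q(m)$-crystals and the statistic on words that defines the filtration. In Section 4 we construct the odd functors and prove the main theorem. Section 5 shows that ``right exact'' cannot be improved to ``exact'' in higher rank, and that for $m\ge3$ no nonzero proper Serre subcategory is stable under all of our functors.

\section{The category $\Om$}

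Fix integers $m,n\ge2$ and let $\g=\gl_n(\C)$, with its usual triangular decomposition. Let $e_1,\dots,e_n$ be the standard basis of the dual of the Cartan subalgebra, and let $\rho$ be the half sum of the positive roots. Our reference for the category $\cO$ is \cite{H}. We write $M\mapsto M^\vee$ for the duality of $\cO$ that fixes the simple modules.

A {\it word} is a sequence $b=b_1\cdots b_n$ of letters from $\{1,\dots,m\}$. Put
$$\lambda_b=\sum_{j=1}^n(3-b_j)e_j-\rho .$$
Let $M(b)$, $L(b)$ and $P(b)$ be the Verma module of highest weight $\lambda_b$, its simple head and its projective cover. We define $\Om$ to be the Serre subcategory of $\cO$ generated by the $L(b)$. The category $\cO^2_n$ is the category $\cO_n$ of \cite{GJKK}, where our $L(b)$ is denoted by $L(3-b_1,\dots,3-b_n)$.

Let $\epsilon_1,\dots,\epsilon_m$ be the standard basis of the weight lattice of $\gl_m$, and put $\alpha_i=\epsilon_i-\epsilon_{i+1}$ and $\wt b=\sum_j\epsilon_{b_j}$. The $L(b)$ with $\wt b=\mu$ generate a block $\cO_\mu$ of $\cO$, and $\Om$ is the direct sum of these blocks. We denote the projection to $\cO_\mu$ by $\pr_\mu$, with $\pr_\mu=0$ if $\mu$ is not the weight of a word.

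Write $c\preceq b$ if $c$ is obtained from $b$ by a sequence of moves, each of which exchanges a letter with a larger letter somewhere to its right. Every such move strictly increases the number of inversions
$$\inv(b)=\#\{(j,k)\mid j<k,\ b_j>b_k\}.$$
Let $\cD\subset\Om$ be the full subcategory of modules with a Verma flag. A functor on $\cD$, or on a full subcategory of $\cD$, is called {\it exact} if it preserves those short exact sequences of modules whose three terms lie in its domain. We use the following standard facts \cite[Chapters 3, 5 and 6]{H}.

\begin{enumerate}
\item[(O1)] $[M(b):L(c)]\ne0$ if and only if $c\preceq b$. Moreover, $[M(b):L(b)]=1$ and $\End M(b)=\C$.
\item[(O2)] The kernel of $P(b)\to M(b)$ has a Verma flag with factors $M(d)$, $d\succ b$. Hence $\Ext^1(M(b),M(c))$ and $\Ext^1(M(b),L(c))$ vanish unless $b\prec c$.
\item[(O3)] $\dim\Ext^i(M(b),M(c)^\vee)=\delta_{i,0}\delta_{b,c}$. The kernel of a surjection between objects of $\cD$ lies in $\cD$.
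\item[(O4)] Suppose that $u$ has length $n-k$ and that its letters are at most $r$. Then the words $c\preceq r^ku$ are the words $r^ku'$ with $u'\preceq u$, and $[M(r^ku):L(r^ku')]$ equals the multiplicity $[M(u):L(u')]$ for $\gl_{n-k}$.
\end{enumerate}
For (O4), take the sum of the weight spaces whose first $k$ coordinates agree with those of $\lambda_{r^ku}$. This operation is exact, and up to a twist by a character it takes $M(r^ku')$ to $M(u')$ and $L(r^ku')$ to $L(u')$.

Let $L(e_1)=\C^n$ be the natural $\g$-module. For $1\le i<m$, the {\it translation functors} are given on $\cO_\mu$ by
$$\cE_i=\pr_{\mu+\alpha_i}\bigl(-\otimes L(e_1)\bigr),\qquad
\cF_i=\pr_{\mu-\alpha_i}\bigl(-\otimes L(e_1)^*\bigr).$$
We abbreviate $\cE=\cE_1$ and $\cF=\cF_1$.

\begin{theorem}[\cite{BG}, {\cite[\S4.4]{BK}}, {\cite[\S7.4]{CR}}]\label{even}\hfill
\begin{enumerate}
\item The functors $\cE_i$ and $\cF_i$ are exact and biadjoint, and they commute with $\vee$.
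\item The module $\cE_iM(b)$ has a Verma flag with one factor $M(c)$ for each word $c$ obtained from $b$ by changing one letter $i+1$ to $i$. The same holds for $\cF_iM(b)$, with one letter $i$ changed to $i+1$.
\item On $\cO_\mu$ we have $\cE\cF\oplus\Id^{\oplus\mu_2}\cong\cF\cE\oplus\Id^{\oplus\mu_1}$. For $i\ge3$, each of $\cE_i,\cF_i$ commutes with each of $\cE,\cF$ up to isomorphism.
\end{enumerate}
\end{theorem}

Part (3) follows from (2), since a projective functor is determined up to isomorphism by its action on the Grothendieck group \cite{BG}.

\section{$\gl_m$-crystal structure on $\Irr(\Om)$}

Let $\B=\{1,\dots,m\}$ be the crystal of the vector representation of $\gl_m$. We identify $\B^{\otimes n}$ with the set of words and use Kashiwara's tensor product rule, which reads as follows. Given $b$ and $i$, ignore all letters other than $i$ and $i+1$, and repeatedly cancel a letter $i$ against a letter $i+1$ immediately following it. What remains has the form $(i+1)^xi^y$, and $\varepsilon_i(b)=x$, $\varphi_i(b)=y$. The operator $\te_i$ changes the rightmost remaining $i+1$ to $i$, and $\tf_i$ changes the leftmost remaining $i$ to $i+1$. The result is the symbol $0$ if there is no such letter. For this symbol we put $M(0)=L(0)=0$.

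\begin{theorem}[{\cite[Theorem 4.4]{BK}}]\label{evencrystal}
For every word $b$ and $1\le i<m$,
$$\hd\cE_iL(b)\cong L(\te_ib),\qquad \hd\cF_iL(b)\cong L(\tf_ib).$$
\end{theorem}

Thus the set $\Irr(\Om)$ of isomorphism classes of simple objects is a $\gl_m$-crystal, with weights given by the blocks and with
$$\te_i[S]=[\hd\cE_iS],\qquad\tf_i[S]=[\hd\cF_iS].$$
The map $[L(b)]\mapsto b$ identifies it with $\B^{\otimes n}$. See \cite[Section 2]{GJKK} for a comparison with the conventions of \cite{BK}.

\section{$\q(m)$-crystals}

\begin{definition}[{\cite[Section 1]{GJKKK2}}]\label{qcrystal}
An (abstract) {\it $\q(m)$-crystal} is a $\gl_m$-crystal $B$ with weights in $\bigoplus_i\Z_{\ge0}\epsilon_i$, equipped with maps $\teone,\tfone\colon B\to B\sqcup\{0\}$ such that:
\begin{enumerate}
\item[(i)] $\teone$ raises weights by $\alpha_1$ and $\tfone$ lowers weights by $\alpha_1$;
\item[(ii)] for $b,c\in B$, the equalities $\tfone b=c$ and $b=\teone c$ are equivalent;
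\item[(iii)] for $3\le i<m$, the maps $\teone,\tfone$ commute with $\te_i,\tf_i$, and they preserve $\varepsilon_i$ and $\varphi_i$ wherever they are nonzero.
\end{enumerate}
\end{definition}

By the queer tensor product rule \cite[Theorem 2.7]{GJKKK1}, the set $\B^{\otimes n}$ is a $\q(m)$-crystal with the following odd operators. Both vanish on a word with no letter in $\{1,2\}$. Any other word is uniquely of the form $u1w$ or $u2w$, where all letters of $w$ are at least $3$, and
\begin{equation}\label{oddrule}
\tfone(u1w)=u2w,\qquad\teone(u2w)=u1w,\qquad\teone(u1w)=\tfone(u2w)=0.
\end{equation}

\begin{definition}
In the notation of \eqref{oddrule}, let $p-1$ be the length of $u$. The {\it depth} of a word is defined by
$$\kappa(u1w)=2p,\qquad\kappa(u2w)=2p-1,$$
and by $\kappa(b)=0$ if $b$ has no letter in $\{1,2\}$.
\end{definition}

For $1\le p\le n$, the operator $\tfone$ is a bijection from the words of depth $2p$ to those of depth $2p-1$, with inverse $\teone$. For example, $2313$ has depth $6$, and $\tfone(2313)=2323$ has depth $5$.

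\begin{lemma}\label{depth}\hfill
\begin{enumerate}
\item If $c\preceq b$, then $\kappa(c)\ge\kappa(b)$.
\item Changing one letter $1$ of $b$ to $2$ preserves the depth, unless the result is $\tfone b$. Changing one letter $2$ of $b$ to $1$ preserves the depth, unless the result is $\teone b$.
\item For $i\ge3$, changing a letter $i$ to $i+1$ or conversely preserves the depth.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (2) and (3) are immediate. For (1), put $\kappa_j(1)=2j$, $\kappa_j(2)=2j-1$ and $\kappa_j(x)=0$ for $x\ge3$, so that $\kappa(b)=\max_j\kappa_j(b_j)$. The number $\kappa_j(x)$ is weakly increasing in $j$ and weakly decreasing in $x$. Suppose that we exchange $b_j<b_k$, where $j<k$. The new term $\kappa_k(b_j)$ is at least as large as both old terms $\kappa_j(b_j)$ and $\kappa_k(b_k)$, so the maximum does not decrease.
\end{proof}

\section{Categorified odd Kashiwara operators}

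We first define the odd functors on $\cD$ and then extend them to $\Om$. Let $\cD_k\subset\cD$ consist of the modules whose Verma factors $M(b)$ all have $\kappa(b)=k$. By (O1), (O2) and Lemma \ref{depth}(1),
\begin{equation}\label{vanish}
\Hom(X,X')=\Ext^1(X,X')=0\qquad(X\in\cD_k,\ X'\in\cD_l,\ k<l).
\end{equation}
Verma multiplicities are determined by characters, so they are additive. Hence (O3) shows that the kernel of a surjection between objects of $\cD_k$ lies in $\cD_k$.

\begin{lemma}\label{filtration}
Every $X\in\cD$ has a unique filtration
$$0=X_{\le-1}\subset X_{\le0}\subset\dots\subset X_{\le2n}=X$$
such that $\gr_kX:=X_{\le k}/X_{\le k-1}$ lies in $\cD_k$ for all $k$. Morphisms preserve these filtrations. The functors $\gr_k\colon\cD\to\cD_k$ are exact and commute with $\cE_i$ and $\cF_i$ for $i\ge3$.
\end{lemma}

\begin{proof}
The vanishing of $\Ext^1$ in \eqref{vanish} allows us to reorder a Verma flag so that the depths weakly increase from bottom to top. This proves existence.

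For any such filtration, $X_{\le k}$ is a quotient of a direct sum of modules $P(b)$ with $\kappa(b)\le k$, whereas all composition factors of $X/X_{\le k}$ have depth greater than $k$. Hence $X_{\le k}$ is the sum of the images of all maps $P(b)\to X$ with $\kappa(b)\le k$. This gives uniqueness and functoriality. It also shows that $X\mapsto X_{\le k}$ preserves surjections. This functor clearly preserves injections, and a comparison of characters shows that it is exact. Therefore $\gr_k$ is exact.

For $i\ge3$, the exact functors $\cE_i$ and $\cF_i$ preserve every $\cD_k$ by Theorem \ref{even}(2) and Lemma \ref{depth}(3). The last assertion now follows from uniqueness.
\end{proof}

On each $\cD_k$ define endofunctors $\cE^\circ=\gr_k\cE$ and $\cF^\circ=\gr_k\cF$. For $1\le p\le n$, define
$$\Phi=\gr_{2p-1}\cF\colon\cD_{2p}\to\cD_{2p-1},\qquad
\Psi=\gr_{2p}\cE\colon\cD_{2p-1}\to\cD_{2p}.$$
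All these functors are exact. Let $Y\in\cD_{2p-1}$ and $Z\in\cD_{2p}$. By Theorem \ref{even}(2) and Lemma \ref{depth}(2), we have $\cE Z=\cE^\circ Z$ and $\cF Y=\cF^\circ Y$, and there are natural exact sequences
\begin{equation}\label{split}
0\to\Phi Z\to\cF Z\to\cF^\circ Z\to0,\qquad
0\to\cE^\circ Y\to\cE Y\to\Psi Y\to0 .
\end{equation}
The same two results give
\begin{equation}\label{verma}
\Phi M(b)\cong M(\tfone b)\ \ \text{if }\kappa(b)=2p,\qquad
\Psi M(b)\cong M(\teone b)\ \ \text{if }\kappa(b)=2p-1 .
\end{equation}
The next proposition is the form of categorical splitting \cite{Lo2,LW} that we need.

\begin{prop}\label{equiv}
The functors $\Phi$ and $\Psi$ are mutually quasi-inverse equivalences. Up to isomorphism, they commute with $\cE^\circ$, with $\cF^\circ$, and with $\cE_i$ and $\cF_i$ for $i\ge3$.
\end{prop}

\begin{proof}
Let $Y,Y'\in\cD_{2p-1}$ and $Z,Z'\in\cD_{2p}$. By \eqref{vanish} and \eqref{split},
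$$\Hom(\Psi Y,Z)\cong\Hom(\cE Y,Z)\cong\Hom(Y,\cF Z)\cong\Hom(Y,\Phi Z).$$
Thus $\Psi$ is left adjoint to $\Phi$. On a Verma module, the unit and the counit are nonzero, because they correspond to identity maps of nonzero modules. By \eqref{verma} they are maps between isomorphic Verma modules, so they are isomorphisms by (O1). Since $\Phi$ and $\Psi$ are exact, induction on the length of a Verma flag shows that the unit and the counit are isomorphisms on all objects.

It now suffices to prove the commutation statements for $\Phi$. We have $\cE\cF^\circ Z\in\cD_{2p}$ and $\gr_{2p-1}Z=0$. Hence \eqref{split} and Theorem \ref{even}(3) give natural isomorphisms
$$\cE^\circ\Phi Z=\gr_{2p-1}\cE\Phi Z\cong\gr_{2p-1}\cE\cF Z\cong\gr_{2p-1}\cF\cE Z=\Phi\cE^\circ Z .$$
Next, $\cF^\circ$ is left adjoint to $\cE^\circ$ on both categories. Indeed, by \eqref{vanish} and \eqref{split},
\begin{align*}
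\Hom(\cF^\circ Z,Z')&\cong\Hom(\cF Z,Z')\cong\Hom(Z,\cE^\circ Z'),\\
\Hom(\cF^\circ Y,Y')&\cong\Hom(Y,\cE Y')\cong\Hom(Y,\cE^\circ Y').
\end{align*}
An equivalence that intertwines two functors also intertwines their left adjoints, so $\cF^\circ\Phi\cong\Phi\cF^\circ$. Finally, for $i\ge3$ the functors $\cE_i$ and $\cF_i$ commute with both $\cF$ and $\gr_{2p-1}$.
\end{proof}

This already gives a description of $\tfone$ in terms of the even functor $\cF$. Let $\cO_{\ge k}$ be the Serre subcategory of $\Om$ generated by the $L(b)$ with $\kappa(b)\ge k$, and let $\cQ_k=\cO_{\ge k}/\cO_{\ge k+1}$.

\begin{prop}\label{symbol}
For $1\le p\le n$, the functor $\cF$ induces an equivalence of abelian categories $\cQ_{2p}\to\cQ_{2p-1}$ sending $L(b)$ to $L(\tfone b)$. If $\tfone b\ne0$, then $L(\tfone b)$ is the only composition factor of $\cF L(b)$ of depth less than $\kappa(b)$, and it has multiplicity one. If $\tfone b=0$, there is no such factor.
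\end{prop}

\begin{proof}
The module $\cF L(b)$ is a quotient of $\cF M(b)$. By Lemma \ref{depth}, its composition factors have depth at least $\kappa(b)-1$, and at least $\kappa(b)$ if $\tfone b=0$. So $\cF$ induces an exact functor $\sigma\colon\cQ_{2p}\to\cQ_{2p-1}$. By \eqref{split}, it agrees with $\Phi$ on $\cD_{2p}$.

For $X\in\cD_k$ and $N\in\cO_{\ge k+1}$, we have $\Hom(X,N)=\Ext^1(X,N)=0$ by (O2) and Lemma \ref{depth}(1). By the definition of morphisms in a Serre quotient, it follows that $\Hom_{\cO}(X,M)\cong\Hom_{\cQ_k}(X,M)$ for all $M\in\cO_{\ge k}$. If $\kappa(b)=k$, then $\oP(b):=\gr_kP(b)$ is the largest quotient of $P(b)$ in $\cO_{\ge k}$. It is therefore a projective cover of $L(b)$ in $\cO_{\ge k}$, and hence in $\cQ_k$.

Let $\kappa(b)=2p$. There is a surjection onto $\Phi\oP(b)$ from a direct sum of modules $\oP(c)$ with $\kappa(c)=2p-1$, and its kernel lies in $\cD_{2p-1}$. It splits after we apply the exact equivalence $\Psi$, so it splits. As $\Phi\oP(b)$ is indecomposable and maps onto $M(\tfone b)$, we obtain $\Phi\oP(b)\cong\oP(\tfone b)$. Thus the exact functor $\sigma$ restricts to an equivalence between the subcategories of projective objects. It is therefore an equivalence, and $\sigma L(b)\cong L(\tfone b)$. The statement on composition factors follows.
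\end{proof}

\begin{definition}\label{odd}
For $X\in\cD$, put
\begin{align*}
\oE X&=\bigoplus_{p=1}^n\Psi(\gr_{2p-1}X),&\oK_1X&=\bigoplus_{p=1}^n\gr_{2p}X,\\
\oF X&=\bigoplus_{p=1}^n\Phi(\gr_{2p}X),&\oK_2X&=\bigoplus_{p=1}^n\gr_{2p-1}X .
\end{align*}
Each of these exact functors $\cG\colon\cD\to\cD$ is extended to a right exact endofunctor of $\Om$ by
$$\cG M=\operatorname{coker}(\cG P_1\to\cG P_0),$$
where $P_1\to P_0\to M\to0$ is a projective presentation.
\end{definition}

By (O3) and exactness, the extension agrees with the original functor on $\cD$. Note also that two right exact functors on $\Om$ are isomorphic as soon as their restrictions to the projective modules are. For an endofunctor $\cG$, we define its {\it dual} by $\cG^\vee M=(\cG(M^\vee))^\vee$.

\begin{prop}\label{simples}\hfill
\begin{enumerate}
\item $\oE M(b)\cong M(\teone b)$ and $\oF M(b)\cong M(\tfone b)$.
\item $\hd\oE L(b)\cong L(\teone b)$ and $\hd\oF L(b)\cong L(\tfone b)$.
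\item $\oF$ is left adjoint to $\oE^\vee$, and $\oE$ is left adjoint to $\oF^\vee$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from \eqref{verma}.

(2) We treat $\oF$. The proof for $\oE$ is the same, with $\Phi$ and $\Psi$ exchanged. By (1) and right exactness, $\oF L(b)$ is a quotient of $M(\tfone b)$. So we need only show that it is nonzero when $\kappa(b)=2p>0$.

Choose a projective module $P$ and a map $g\colon P\to M(b)$ whose image is the radical of $M(b)$. The map $h=\gr_{2p}g\colon\gr_{2p}P\to M(b)$ has image $g(P_{\le2p})$, so it is not surjective. By definition, $\oF L(b)\cong\operatorname{coker}\Phi(h)$. If $\Phi(h)$ were surjective, its kernel would lie in $\cD_{2p-1}$. Then $\Psi\Phi(h)$ would be surjective, because $\Psi$ is exact. This contradicts $\Psi\Phi\cong\Id$.

(3) Put $\langle M,N\rangle=\Hom(M,N^\vee)$. There are natural isomorphisms $\langle M,N\rangle\cong\langle N,M\rangle$ and $\langle\cF M,N\rangle\cong\langle M,\cE N\rangle$. By (O3), this pairing is exact in each variable on $\cD\times\cD$, and it vanishes on $\cD_k\times\cD_l$ for $k\ne l$. Hence, for $W\in\cD_k$ and $X\in\cD$, we have naturally
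$$\langle W,X\rangle\cong\langle W,X_{\le k}\rangle\cong\langle W,\gr_kX\rangle .$$
Let $X,X'\in\cD$, and put $Z=\gr_{2p}X$ and $Y=\gr_{2p-1}X'$. Then
$$\langle\Phi Z,X'\rangle\cong\langle\Phi Z,Y\rangle\cong\langle\cF Z,Y\rangle
\cong\langle Z,\cE Y\rangle\cong\langle Z,\Psi Y\rangle\cong\langle X,\Psi Y\rangle .$$
Summing over $p$ gives $\langle\oF X,X'\rangle\cong\langle X,\oE X'\rangle$. As functors on $\Om\times\Om$, both sides turn cokernels into kernels in each variable. Using projective presentations, we obtain $\langle\oF M,N\rangle\cong\langle M,\oE N\rangle$ for all $M,N\in\Om$. This is the first adjunction, and the second follows from the symmetry of the pairing.
\end{proof}

We turn to the relations among the functors.

\begin{prop}\label{relations}\hfill
\begin{enumerate}
\item On $\Om$ we have
$$\oE^2=\oF^2=0,\qquad\oE\,\oF\cong\oK_1,\qquad\oF\,\oE\cong\oK_2,\qquad
\oE\,\oF\,\oE\cong\oE,\qquad\oF\,\oE\,\oF\cong\oF .$$
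\item On $\Om$, the functors $\oE,\oF,\oK_1,\oK_2$ commute with $\cE_i$ and $\cF_i$ for $i\ge3$, up to isomorphism. Moreover, $\cE\oE\cong\oE\cE$ and $\cF\oF\cong\oF\cF$.
\item On $\cD$ there are exact sequences of functors
\begin{gather*}
0\to\oF\to\cF\oK_1\to\oK_1\cF\to0,\qquad 0\to\oK_2\cE\to\cE\oK_2\to\oE\to0,\\
0\to\oE\to\oK_1\cE\to\cE\oK_1\to0,\qquad 0\to\cF\oK_2\to\oK_2\cF\to\oF\to0,\\
0\to\oK_2\to\oF\cE\to\cE\oF\to\oK_1\to0,\\
0\to\oK_2\to\cF\oE\to\oE\cF\to\oK_1\to0 .
\end{gather*}
\end{enumerate}
\end{prop}

\begin{proof}
All functors involved are right exact and preserve $\cD$, so we may work on $\cD$. Part (1) and the first sentence of (2) follow from Lemma \ref{filtration} and Proposition \ref{equiv}.

Let $X\in\cD$, and put $Y=\gr_{2p-1}X$ and $Z=\gr_{2p}X$. Apply the exact functors $\gr_k\cE$ and $\gr_k\cF$ to the filtration of $X$, and use \eqref{split} to see which layers contribute. We obtain natural isomorphisms
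\begin{equation}\label{diag}
\gr_{2p}\cF X\cong\cF^\circ Z,\qquad\gr_{2p-1}\cE X\cong\cE^\circ Y,
\end{equation}
and natural exact sequences
\begin{equation}\label{offdiag}
0\to\Psi Y\to\gr_{2p}\cE X\to\cE^\circ Z\to0,\qquad
0\to\cF^\circ Y\to\gr_{2p-1}\cF X\to\Phi Z\to0 .
\end{equation}
By Proposition \ref{equiv} and \eqref{diag},
$$\cE\Psi Y=\cE^\circ\Psi Y\cong\Psi\gr_{2p-1}\cE X,\qquad
\cF\Phi Z=\cF^\circ\Phi Z\cong\Phi\gr_{2p}\cF X .$$
Summing over $p$ completes the proof of (2).

The first line of (3) is the sum over $p$ of the sequences \eqref{split}, in view of \eqref{diag}. The second line is the sum of the sequences \eqref{offdiag}. For the third line, apply $\Phi$ to the first sequence of \eqref{offdiag}, and take the second sequence of \eqref{split} for the module $\Phi Z$. This gives
$$0\to Y\to\Phi\gr_{2p}\cE X\to\Phi\cE^\circ Z\to0,\qquad
0\to\cE^\circ\Phi Z\to\cE\Phi Z\to Z\to0 .$$
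We splice these along $\Phi\cE^\circ\cong\cE^\circ\Phi$ and sum over $p$. In the same way, the last line comes from
$$0\to Y\to\cF\Psi Y\to\cF^\circ\Psi Y\to0,\qquad
0\to\Psi\cF^\circ Y\to\Psi\gr_{2p-1}\cF X\to Z\to0$$
and the isomorphism $\cF^\circ\Psi\cong\Psi\cF^\circ$.
\end{proof}

\begin{remark}
Parts (1) and (2) lift the relations between operators in Definition \ref{qcrystal}(ii) and (iii). The last two isomorphisms in (2) and the six sequences in (3) lift the eight brackets of $e_1,f_1$ with the odd generators $e_{\overline1},f_{\overline1},k_{\overline1},k_{\overline2}$ of $\q(2)$. For example, the third line of (3) lifts $[e_1,f_{\overline1}]=k_{\overline1}-k_{\overline2}$. Products of two odd functors obey the relations of the crystal, not those of the superalgebra. In particular, we do not obtain a categorification of a $U(\q(m))$-module.
\end{remark}

Now let $m=2$, and let $L(e_n)$ be the simple module of highest weight $e_n$. The raising functor of \cite{GJKK}, which we denote by $\oE'$, sends $M\in\cO_\mu$ to the summand of $M\otimes L(e_n)$ having the generalized central character of $\cO_{\mu+\alpha_1}$, and to zero if $\mu_2=0$. By \cite[Proposition 4.2]{GJKK}, it is an exact endofunctor of $\cO^2_n$, and in our notation
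\begin{equation}\label{old}
\oE'M(u2)\cong M(u1),\qquad\oE'M(u1)=0 .
\end{equation}
The lowering functor $\oF'$ of \cite{GJKK} is its left adjoint \cite[Proposition 4.4]{GJKK}.

\begin{prop}\label{ranktwo}
If $m=2$, then $\oE\cong\oE'$ and $\oF\cong\oF'$.
\end{prop}

\begin{proof}
Only the depths $2n-1$ and $2n$ occur. By \eqref{old}, the inclusion $\gr_{2n-1}X\subset X$ induces an isomorphism $\oE'\gr_{2n-1}X\cong\oE'X$ for $X\in\cD$. For the first assertion it therefore suffices to show that $\oE'\cong\Psi$ on $\cD_{2n-1}$. We identify both with a third functor.

Let $\mathfrak p=\mathfrak l\oplus\mathfrak u$ be the standard parabolic subalgebra with Levi factor $\mathfrak l=\gl_{n-1}\oplus\gl_1$. Let $z\in\g$ be the matrix unit in position $(n,n)$. It is central in $\mathfrak l$, and $\mathfrak u$ lowers its eigenvalues by $1$. Put $t=1-\rho(z)$. The eigenvalues of $z$ lie in $t+\Z_{\ge0}$ on objects of $\cD_{2n-1}$, and in $t+1+\Z_{\ge0}$ on objects of $\cD_{2n}$. For $Y\in\cD_{2n-1}$, the $t$-eigenspace $Y_t$ is thus a $\mathfrak p$-module killed by $\mathfrak u$. Put
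$$I(Y)=U(\g)\otimes_{U(\mathfrak p)}(Y_t\otimes\C_{e_n}),$$
where $\C_{e_n}$ is the one-dimensional $\mathfrak p$-module of weight $e_n$. The functor $I$ is exact, and $I(M(u2))\cong M(u1)$.

A highest weight vector $v\in L(e_n)$ spans a copy of $\C_{e_n}$. So $y\mapsto y\otimes v$, followed by the projection, induces a natural map $\alpha\colon I(Y)\to\oE'Y$. Next, let $v_n\in L(e_1)$ be a nonzero vector of weight $e_n$. The line $\C v_n$ is stable under $\mathfrak l$. For $y\in Y_t$, the image of $y\otimes v_n$ under $Y\otimes L(e_1)\to\cE Y\to\Psi Y$ has $z$-eigenvalue $t+1$, so it is killed by $\mathfrak u$. We obtain a second natural map $\beta\colon I(Y)\to\Psi Y$.

Let $Y=M(u2)$, with highest weight vector $y$. Then $y\otimes v$ is a highest weight vector of weight $\lambda_{u1}$. It survives the projection, so $\alpha\ne0$. The standard filtration of $Y\otimes L(e_1)$ has top factor $M(u1)$, generated by the image of $y\otimes v_n$ \cite[\S3.6]{H}. The map onto this factor passes through $\cE Y$, and then through $\Psi Y$ by \eqref{vanish}. Hence $\beta\ne0$. Both $\alpha$ and $\beta$ are now nonzero maps between copies of $M(u1)$, so they are isomorphisms. By exactness, they are isomorphisms for every $Y\in\cD_{2n-1}$. This proves that $\oE\cong\oE'$.

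For $X,X'\in\cD$, formula \eqref{vanish} and Proposition \ref{equiv} give
\begin{align*}
\Hom(\oF X,X')&\cong\Hom(\Phi\gr_{2n}X,\gr_{2n-1}X')\cong\Hom(\gr_{2n}X,\Psi\gr_{2n-1}X')\\
&\cong\Hom(X,\oE X')\cong\Hom(\oF'X,X').
\end{align*}
If $X$ is projective, then so is $\oF'X$, because $\oE'$ is exact. In that case $\oF X$ and $\oF'X$ both lie in $\cD$, and Yoneda's lemma gives a natural isomorphism between them. Since $\oF$ and $\oF'$ are right exact, they are isomorphic.
\end{proof}

We return to arbitrary $m$. For a simple object $S$ of $\Om$, set
$$\teone[S]=[\hd\oE S],\qquad\tfone[S]=[\hd\oF S].$$

\begin{theorem}\label{main}
Let $m,n\ge2$.
\begin{enumerate}
\item These operators make the $\gl_m$-crystal $\Irr(\Om)$ a $\q(m)$-crystal, and $[L(b)]\mapsto b$ is an isomorphism of $\q(m)$-crystals $\Irr(\Om)\cong\B^{\otimes n}$.
\item The functors $\oE$ and $\oF$ are right exact, with right adjoints $\oF^\vee$ and $\oE^\vee$. They are exact on modules with a Verma flag, and they send $M(b)$ to $M(\teone b)$ and $M(\tfone b)$, respectively.
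\item They satisfy the relations of Proposition \ref{relations}. In particular, they square to zero and commute with $\cE_i$ and $\cF_i$ for $3\le i<m$.
\item For $m=2$, they are isomorphic to the odd functors of \cite{GJKK}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{evencrystal} and Proposition \ref{simples}(2), the weight-preserving bijection $[L(b)]\mapsto b$ intertwines all even and odd operators with those of the $\q(m)$-crystal $\B^{\otimes n}$. This proves (1). Part (2) follows from Definition \ref{odd} and Proposition \ref{simples}. Parts (3) and (4) are Propositions \ref{relations} and \ref{ranktwo}.
\end{proof}

The restriction of $\oE$ or $\oF$ to a block does not depend on $m$. Parts (1)--(3) therefore also hold for $m=\infty$, on the union of the categories $\Om$.

\begin{example}
Let $m=3$ and $n=2$. The radical of $M(23)$ is $M(32)$, and $\kappa(23)=1$, $\kappa(32)=3$. The inclusion $M(32)\to M(23)$ is killed by every $\gr_k$, and hence by $\oE$. Thus $\oE L(23)\cong M(13)$, which has length two and head $L(13)=L(\teone(23))$.
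\end{example}

\section{Exactness and invariant subcategories}

For $m=2$ the functor $\oE$ is exact. The next theorem shows that no other construction can keep this property in higher rank. Exactness is incompatible with the action on Verma modules and, independently, with the commutation relations.

\begin{theorem}\label{nogo}\hfill
\begin{enumerate}
\item Let $m,n\ge3$. There is no exact endofunctor $\cG$ of $\Om$ such that $\cG M(b)\cong M(\teone b)$ for all $b$.
\item Let $m,n\ge4$. There is no exact endofunctor $\cG$ of $\Om$ such that $\cG\cF_3\cong\cF_3\cG$ and such that $\cG L(b)=0$ precisely when $\teone b=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Verma modules for $\gl_3$ are multiplicity free. So (O1) gives, in the Grothendieck group,
$$[L(213)]=[M(213)]-[M(312)]-[M(231)]+[M(321)].$$
By (O4), this identity remains true when $3^{n-3}$ is prefixed to every word. Of the four words on the right, only $312$ is not killed by $\teone$. Hence $[\cG L(3^{n-3}213)]=-[M(3^{n-3}311)]$, which is not the class of a module.

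(2) First let $n=4$. For a word $b$ with $b_1<b_2$ and $b_3<b_4$, let $N(b)$ be the generalized Verma module of highest weight $\lambda_b$ for the Levi subalgebra $\gl_2\oplus\gl_2$ \cite[Chapter 9]{H}. Then
$$[N(b)]=[M(b_1b_2b_3b_4)]-[M(b_2b_1b_3b_4)]-[M(b_1b_2b_4b_3)]+[M(b_2b_1b_4b_3)].$$
Its composition factors $L(c)$ satisfy $c\preceq b$, $c_1<c_2$ and $c_3<c_4$. For $b=2313$ these conditions force $c=b$, so $N(2313)=L(2313)$. By Theorem \ref{even}(2),
$$[\cF_3L(2313)]=[N(2413)]+[N(2314)].$$
We have $3412\prec2413$ and $\inv(3412)=4$. The words $4213$, $2431$ and $4231$ have at least four inversions, so none of them lies above $3412$. By (O1), the module $L(3412)$ is a composition factor of $N(2413)$, and hence of $\cF_3L(2313)$.

For general $n\ge4$, prefix $4^{n-4}$ to all words. The resulting linear map of Grothendieck groups, defined on Verma modules, commutes with $\cF_3$. By (O4), it takes simple modules to simple modules. So $L(c)$ is a composition factor of $\cF_3L(b)$, where $b=4^{n-4}2313$ and $c=4^{n-4}3412$. Since $\teone b=0$, we have $\cG\cF_3L(b)\cong\cF_3\cG L(b)=0$. Exactness gives $\cG L(c)=0$, although $\teone c\ne0$.
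\end{proof}

For $m=2$, suitable parabolic subcategories give $\q(2)$-subcrystals of $\Irr(\cO^2_n)$ \cite[Proposition 5.2]{GJKK}. Our last result determines the stable subcategories in higher rank.

\begin{theorem}\label{irreducible}
Let $m\ge3$. If a nonzero Serre subcategory $\cS\subset\Om$ is stable under $\oE$, $\oF$ and all $\cE_i$, $\cF_i$, then $\cS=\Om$.
\end{theorem}

\begin{proof}
Let $T$ be the set of words $b$ with $L(b)\in\cS$. We show that $T$ is closed under two moves.

(a) {\it If $ui\in T$ and $i<m$, then $u(i+1)\in T$.} Indeed, $L(ui)\otimes L(e_1)^*$ contains a highest weight vector of weight $\lambda_{ui}-e_n=\lambda_{u(i+1)}$. So $L(u(i+1))$ is a composition factor of $\cF_iL(ui)$.

(b) {\it Let $b=uxyw\in T$, where $x\in\{1,2\}$, and where the letter $y$ and all letters of $w$ are at least $3$. Then $c=uyxw\in T$.} Put $k=\kappa(b)$, and choose $g\colon P\to M(b)$ as in the proof of Proposition \ref{simples}(2). Let $N$ be the image of $\gr_kg$. Then $M(b)/N\cong\oK_xL(b)$, and this module lies in $\cS$ by Proposition \ref{relations}(1). By (O1), the module $L(c)$ is a composition factor of $M(b)$. It thus suffices to show that it is not a composition factor of $N$.

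The module $N$ lies in the radical of $M(b)$ and is a quotient of an object of $\cD_k$. Hence it is filtered by nonzero quotients of modules $M(d)$ with $\kappa(d)=k$ and $d\prec b$. If $L(c)$ occurred in $N$, we would have $c\preceq d\prec b$ for such a word $d$. As $\inv(c)=\inv(b)+1$, this forces $d=c$. But $\kappa(c)=k+2$, a contradiction.

Now choose $b\in T$ with as many letters $m$ as possible, and suppose that $b\ne m^n$. If the smallest letter of $b$ is $r\ge3$, then $\te_2\te_3\cdots\te_{r-1}b$ is obtained from $b$ by changing one letter $r<m$ to $2$. This word lies in $T$ by Theorem \ref{evencrystal}. We may therefore assume that $b$ contains a letter in $\{1,2\}$. By (b), we can move the last such letter to the end of the word, and by (a) we can then raise it to $m$. This contradicts the choice of $b$.

Hence $\cS$ contains $L(m^n)=M(m^n)$. By Theorem \ref{even}(2), every $M(c)$ is a subquotient of a module obtained from $M(m^n)$ by applying functors $\cE_i$. Therefore $\cS=\Om$.
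\end{proof}

In particular, for $m\ge3$ the connected components of $\B^{\otimes n}$ cannot be separated by Serre subcategories stable under these functors. Categorifying the individual components would require a different construction, which we do not attempt here.

\begin{thebibliography}{GJKKK2}

\bibitem[AO]{AO} S. Assaf, E. Kantarc\i{} O\u{g}uz, {\it A local characterization of crystals for the quantum queer superalgebra}, arXiv:1803.06317.

\bibitem[BFK]{BFK} J. Bernstein, I. Frenkel, M. Khovanov, {\it A categorification of the Temperley--Lieb algebra and Schur quotients of $U(\mathfrak{sl}_2)$ via projective and Zuckerman functors}, Selecta Math. (N.S.) {\bf 5} (1999), 199--241.

\bibitem[BG]{BG} J. Bernstein, S. Gelfand, {\it Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. {\bf 41} (1980), 245--285.

\bibitem[BK]{BK} J. Brundan, A. Kleshchev, {\it Representations of shifted Yangians and finite $W$-algebras}, Mem. Amer. Math. Soc. {\bf 196} (2008), no. 918.

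\bibitem[CR]{CR} J. Chuang, R. Rouquier, {\it Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. (2) {\bf 167} (2008), 245--298.

\bibitem[GHPS]{GHPS} M. Gillespie, G. Hawkes, W. Poh, A. Schilling, {\it Characterization of queer supercrystals}, arXiv:1809.04647.

\bibitem[GJKK]{GJKK} D. Grantcharov, J. H. Jung, S.-J. Kang, M. Kim, {\it A categorification of $\mathfrak q(2)$-crystals}, arXiv:1407.6457.

\bibitem[GJKKK1]{GJKKK1} D. Grantcharov, J. H. Jung, S.-J. Kang, M. Kashiwara, M. Kim, {\it Crystal bases for the quantum queer superalgebra}, J. Eur. Math. Soc. {\bf 17} (2015), 1593--1627.

\bibitem[GJKKK2]{GJKKK2} D. Grantcharov, J. H. Jung, S.-J. Kang, M. Kashiwara, M. Kim, {\it Crystal bases for the quantum queer superalgebra and semistandard decomposition tableaux}, Trans. Amer. Math. Soc. {\bf 366} (2014), 457--489.

\bibitem[H]{H} J. E. Humphreys, {\it Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Grad. Stud. Math. {\bf 94}, Amer. Math. Soc., 2008.

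\bibitem[Kas]{Kas} M. Kashiwara, {\it On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. {\bf 63} (1991), 465--516.

\bibitem[Lo1]{Lo1} I. Losev, {\it Highest weight $\mathfrak{sl}_2$-categorifications I: crystals}, arXiv:1201.4493.

\bibitem[Lo2]{Lo2} I. Losev, {\it Highest weight $\mathfrak{sl}_2$-categorifications II: structure theory}, arXiv:1203.5545.

\bibitem[LW]{LW} I. Losev, B. Webster, {\it On uniqueness of tensor products of irreducible categorifications}, arXiv:1303.1336.

\bibitem[MT]{MT} E. Marberg, K. H. Tong, {\it Highest weight crystals for Schur $Q$-functions}, arXiv:2112.02848.

\end{thebibliography}

\end{document}
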